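# A short proof of the Godliński–Nurowski theorem on fifth order ODEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godliński and Nurowski proved that a fifth order ODE satisfying the three Wünschmann conditions defines a nearly integrable GL(2,ℝ) geometry on its solution space, with torsion in the three-dimensional representation. They also computed its torsion and curvature. We prove the whole theorem, including the explicit formulas, without the method of equivalence and without computer algebra. The connection comes from the identity $d(dy)=0$ and the dimension count $50-27=20+3$. The curvature comes from seven small linear equations.

## 1. Known results and what is new

The theorem in question is the Main Theorem (Theorem 5.3) of [GN]. Its proof there applies Cartan's method to an 18-parameter structure group on the jet space. There are eight steps, with calculations done in Maple and Mathematica. The resulting connection must then be modified to make its torsion skew. I know of no other proof of the full statement.

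Parts of it have other proofs, and I use ideas from them.

* Dunajski and Tod [DT] and Doubrov [D] obtain the underlying GL(2)-structure, in every order, from the linearised equation. Lemma 2 and Step 1 of Section 4 are their construction. The recurrence used there is the classical one for symmetric powers of a second order operator [BMW].
* Kryński [K] showed that the structures coming from ODEs are exactly the α-integrable, or involutive, ones; see also [FK]. Equation (12) below expresses this property.
* Merkulov [M] placed the intrinsic torsion of a holomorphic involutive structure in the group $H^1(X,L\otimes S^2(J^1L)^*)$. For $X=\mathbb{CP}^1$ and $L=\mathcal O(4)$ this group has dimension three. Lemma 1 is an elementary, explicit counterpart of that fact.
* Čap, Doubrov and The [CDT] showed that the canonical Cartan geometry of such an ODE descends to the solution space.
* Transvectants are used to write GL(2) structure equations in [B] and [S].

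What is new is the proof.

1. One lemma of linear algebra produces the characteristic connection directly on the solution space. No group parameters are normalised and no auxiliary connection is built.
2. The torsion coefficients are the 2-jet of $F_{44}$ along solutions. They follow from one coefficient of one exterior derivative.
3. The second structure equations and the derivatives of the torsion reduce to three one-line formulas, whose constants are read off from leading terms.

Apart from basic facts about connections, we use only the Clebsch–Gordan decomposition and the two classical invariants of a binary quartic [O]. No result of the papers listed above is assumed.

## 2. Notation and statement

### The equation

Consider $y^{(5)}=F(x,y,y_1,\dots,y_4)$. Put $y_0=y$, and let subscripts on $F$ denote derivatives in the $y_i$. A dot denotes the total derivative
$$\mathcal D=\partial_x+y_1\partial_{y_0}+\dots+y_4\partial_{y_3}+F\partial_{y_4}.$$
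Thus $\dot F_{34}$ means $\mathcal D(F_{34})$. The Wünschmann expressions are
$$
\begin{aligned}
W_1={}&50\ddot F_4-75\dot F_3+50F_2-60F_4\dot F_4+30F_3F_4+8F_4^3,\\
W_2={}&375\ddot F_3-1000\dot F_2+350\dot F_4^2+1250F_1-650F_3\dot F_4+200F_3^2\\
&-150F_4\dot F_3+200F_2F_4-140F_4^2\dot F_4+130F_3F_4^2+14F_4^4,\\
W_3={}&1250\ddot F_2-6250\dot F_1+1750\dot F_3\dot F_4-2750F_2\dot F_4-875F_3\dot F_3+1250F_2F_3\\
&-500F_4\dot F_2+700F_4\dot F_4^2+1250F_1F_4-1050F_3F_4\dot F_4+350F_3^2F_4\\
&-350F_4^2\dot F_3+550F_2F_4^2-280F_4^3\dot F_4+210F_3F_4^3+28F_4^5+18750F_0 .
\end{aligned}
$$
As in [GN], we work locally. The jet space is then $I\times M$, where $x\in I$, $M$ is the solution space, and $\mathcal D$ is differentiation along $I$.

### Polynomials

Let $V_n$ be the $SL_2$-module of real polynomials of degree at most $n$ in a variable $s$. A prime denotes $\partial_s$. For $f\in V_m$, $h\in V_n$ and $0\le r\le\min(m,n)$, the transvectant is
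$$(f,h)_r=\sum_{i+j=r}(-1)^i\binom{m-i}{j}\binom{n-j}{i}f^{(i)}h^{(j)}\ \in V_{m+n-2r}.$$
The Clebsch–Gordan theorem says that these maps are $SL_2$-equivariant and give $V_m\otimes V_n\cong\bigoplus_rV_{m+n-2r}$.

Let $G$ be the group of the following transformations of $V_4$:
$$f\mapsto\mu\,\phi_2^4\,f(\phi_1/\phi_2),\qquad \mu\ne0,\quad \phi_1,\phi_2\in V_1\text{ independent}.\tag{1}$$
This is the irreducible GL(2,ℝ) of [GN]. Its Lie algebra consists of the maps
$$f\mapsto \xi f'-(2\xi'+l)f,\qquad \xi\in V_2,\quad l\in\mathbb R.\tag{2}$$

We write a coframe $\theta^0,\dots,\theta^4$ as one quartic $\theta=\sum\binom4i\theta^is^i$. Lower indices on $\theta$ denote derivatives:
$$\theta_i=\partial_s^i\theta,\qquad \theta_{ij}=\theta_i\wedge\theta_j,\qquad\theta_{ijk}=\theta_i\wedge\theta_j\wedge\theta_k .$$
For every $s$, the forms $\theta_0,\dots,\theta_4$ are a coframe. At $s=0$ they equal $\theta^0,4\theta^1,12\theta^2,24\theta^3,24\theta^4$. We write $[\,\cdot\,]_i$ and $[\,\cdot\,]_{ij}$ for the coefficients of $\theta_i$ and $\theta_{ij}$.

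Put $\sigma=\frac18(\theta,\theta)_1$ and $\pi=\frac14(\theta,\theta)_3$, using wedge products. These 2-forms have values in $V_6$ and $V_2$, and their successive derivatives are
$$
\begin{aligned}
\sigma,\dots,\sigma^{(6)}&:\quad \theta_{01},\ \ \theta_{02},\ \ \theta_{03}+\theta_{12},\ \ \theta_{04}+2\theta_{13},\ \ 3\theta_{14}+2\theta_{23},\ \ 5\theta_{24},\ \ 5\theta_{34};\\
\pi,\pi',\pi''&:\quad 2\theta_{03}-3\theta_{12},\ \ 2\theta_{04}-\theta_{13},\ \ \theta_{14}-\theta_{23}.
\end{aligned}\tag{3}
$$
These ten forms are a basis of the 2-forms. Hence $\Lambda^3V_4^*\cong\Lambda^2V_4^*\cong V_6\oplus V_2$.

A connection $(\Gamma_+,\Gamma_-,\Gamma_0,\Gamma_1)$ on a $G$-structure will be written as
$$\gamma=\Gamma_++2\Gamma_0s-\Gamma_-s^2,\qquad\lambda=4\Gamma_1 .$$
By (2), its torsion is $d\theta+\gamma\wedge\theta'-(2\gamma'+\lambda)\wedge\theta$. Its curvature consists of $\rho=d\gamma+\gamma\wedge\gamma'$ and $\Omega=d\lambda$.

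### The geometry

An *irreducible GL(2,ℝ) geometry* is a class $[g,\Upsilon,A]$. Here $g$ is a metric of signature $(3,2)$, $A$ is a 1-form, and $\Upsilon$ is a trace-free symmetric 3-tensor satisfying Cartan's identity, which is the polarisation of
$$|\Upsilon(X,X,\cdot)|_g^2=g(X,X)^2 .$$
The equivalence is $(g,\Upsilon,A)\sim(e^{2\varphi}g,e^{3\varphi}\Upsilon,A-2d\varphi)$.

The Weyl connection $\nabla^W$ is the torsion-free connection with $\nabla^Wg=-A\otimes g$. The geometry is *nearly integrable* if
$$(\nabla^W_X\Upsilon)(X,X,X)=-\tfrac32A(X)\Upsilon(X,X,X).\tag{4}$$
A *characteristic connection* has totally skew torsion and satisfies $\nabla g=-A\otimes g$ and $\nabla\Upsilon=-\frac32A\otimes\Upsilon$.

**Theorem** (Godliński–Nurowski). *Suppose $W_1=W_2=W_3=0$. Then $M$ carries a $G$-structure $P$ and a connection $(\gamma,\lambda)$ which depend only on the contact class of the ODE and have the following properties.*

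**(a)** *The forms $A=-2\lambda$ and*
$$g=\theta^0\theta^4-4\theta^1\theta^3+3(\theta^2)^2,$$
$$\Upsilon=3\sqrt3\,\big(\theta^0\theta^2\theta^4+2\theta^1\theta^2\theta^3-(\theta^2)^3-\theta^0(\theta^3)^2-\theta^4(\theta^1)^2\big)$$
*define a nearly integrable irreducible GL(2,ℝ) geometry. The connection is its unique characteristic connection, and the torsion lies in the three-dimensional summand of $\Lambda^3$.*

**(b)** *There is a $V_2$-valued function $k=\frac1{24}\big(t_3-\frac23t_2s+\frac13t_1s^2\big)$ on $P$ such that*
$$d\theta=-\gamma\wedge\theta'+(2\gamma'+\lambda)\wedge\theta+T_k,\qquad T_k:=k(\theta_{12}-\theta_{03})+k'\theta_{02}-3k''\theta_{01}.\tag{5}$$

**(c)** *There are local coordinates $(x,y,y_1,\dots,y_4,u,v,w)$ on $P$ in which $\theta^0=-4uw\,\omega^0$ and $\theta^1=v\omega^0+u\omega^1$, where $\omega^i=dy_i-y_{i+1}dx$. In these coordinates*
$$t_3=\frac{6w^2}{5u}F_{44},\qquad t_2=\frac{9w}{50u^2}(uN_1+5vF_{44}),\qquad t_1=\frac{225v^2F_{44}+90uvN_1-9u^2N_2}{1000u^3},$$
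*where*
$$
\begin{aligned}
N_1={}&10\dot F_{44}+3F_4F_{44},\\
N_2={}&20(5\dot F_{34}+20F_{24}-15F_{33}+3F_4\dot F_{44}-11F_4F_{34})+F_{44}(340F_3-120\dot F_4+51F_4^2).
\end{aligned}
$$

**(d)** *Put $\kappa=dk+k'\gamma-k\gamma'+k\lambda$. There are functions $B,C,U$ on $P$, with values in $V_6,V_4,V_2$ respectively, such that*
$$
\begin{aligned}
\rho&=(B,\sigma)_5+(C,\sigma)_4+(2C+\tfrac16k^2,\pi)_2+(U,\pi)_1-\tfrac{1}{1440}R\,\pi,\\
\Omega&=-6(B,\sigma)_6+4(U,\pi)_2,\\
\kappa&=2(B,\theta)_4-\tfrac52(C,\theta)_3+4(U,\theta)_2 .
\end{aligned}\tag{6}
$$
*Here $R$ is the Ricci scalar. The functions $B,C,U$ are determined by $\kappa$.*

In [GN], $u,v,w$ are called $\alpha^1{}_1,\alpha^1{}_0,\alpha^5{}_5$. The long structure equations printed there are the coefficients of the powers of $s$ in (5) and (6). The Appendix lists them, and records three misprints in [GN].

The group $G$ contains $-1$, which reverses $\Upsilon$. So the sign of $\Upsilon$ is fixed only once the contact distribution is cooriented. This is unavoidable, because $y\mapsto-y$ is a symmetry of $y^{(5)}=0$.

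## 3. The algebraic lemma

In this section $\theta$ is a coframe of a five-dimensional vector space.

By (3), $-5T_k=2k\pi+(k,\sigma)_2$. So $T_k$ has values in $V_4$ and depends $SL_2$-equivariantly on $k$ and $\theta$. Under $\theta\mapsto\mu\theta(\chi s)$ and $k\mapsto\mu^{-1}\chi^{-3}k(\chi s)$, the form $T_k$ becomes $\mu T_k(\chi s)$. Hence the space of all $T_k$ is $G$-invariant, and (1) and (2) act on $k$ respectively by
$$k\mapsto\frac{\phi_2^2\,k(\phi_1/\phi_2)}{\mu\,(\phi_1'\phi_2-\phi_1\phi_2')^3},\qquad\quad k\mapsto\xi k'-(\xi'-l)k.\tag{7}$$

Differentiating $T=T_k$, with $\theta_i'=\theta_{i+1}$ and $\theta_5=0$, gives
$$
\begin{aligned}
T'&=-k\theta_{04}+2k'\theta_{12}-2k''\theta_{02},\\
T''&=-k\theta_{14}+k'(2\theta_{13}-\theta_{04})-2k''\theta_{03},\\
T'''&=-k\theta_{24}+2k'\theta_{23}-3k''\theta_{04},\\
T''''&=-k\theta_{34}+k'\theta_{24}+k''(2\theta_{23}-3\theta_{14}).
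\end{aligned}\tag{8}
$$

**Lemma 1.** *Let $\Theta$ be a $V_4$-valued 2-form with $\Theta\wedge\theta\wedge\theta'=0$ for all $s$. Then*
$$\Theta=-\gamma\wedge\theta'+(2\gamma'+\lambda)\wedge\theta+T_k$$
*for a unique $V_2$-valued 1-form $\gamma$, 1-form $\lambda$, and $k\in V_2$. Moreover*
$$k=2[\Theta'']_{14}-3[\Theta']_{04}.\tag{9}$$

*Proof.* Every expression of the stated form satisfies the hypothesis. The triples $(\gamma,\lambda,k)$ form a space of dimension $15+5+3=23$. It suffices to show that $(\gamma,\lambda,k)\mapsto\Theta$ is injective, and that the hypothesis defines a space of dimension 23.

*Injectivity.* We have
$$
\begin{aligned}
\Theta'&=-\gamma\wedge\theta_2+(\gamma'+\lambda)\wedge\theta_1+2\gamma''\wedge\theta_0+T',\\
\Theta''&=-\gamma\wedge\theta_3+\lambda\wedge\theta_2+3\gamma''\wedge\theta_1+T''.
\end{aligned}
$$
So $[\Theta']_{04}=-2[\gamma'']_4-k$ and $[\Theta'']_{14}=-3[\gamma'']_4-k$. This proves (9).

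Suppose $\Theta=0$. Then $k=0$, so $\gamma\wedge\theta_{01}=0$ and $\gamma=a(s)\theta_0+b(s)\theta_1$. In the identity $\gamma'''=0$, the coefficient of $\theta_4$ gives $b=0$, and then the coefficient of $\theta_3$ gives $a=0$. Finally $\lambda\wedge\theta=0$ for all $s$, so $\lambda=0$.

*Dimension.* Use $\theta$ to identify vectors with quartics in a variable $z$. A general $V_4$-valued 2-form is given by ten arbitrary quartics $h_{ij}(s)=\Theta(z^i,z^j)$, $i<j$. It thus has 50 parameters.

The common kernel of $\theta(s)$ and $\theta'(s)$ has the basis $(z-s)^2z^i$, $i=0,1,2$. The hypothesis says that $\Theta(s)$ vanishes on the three pairs of these vectors. In other words, it says that the following polynomials vanish:
$$
\begin{aligned}
H_1&=h_{23}-2sh_{13}+s^2(3h_{12}+h_{03})-2s^3h_{02}+s^4h_{01},\\
H_2&=h_{24}-2s(h_{23}+h_{14})+s^2(4h_{13}+h_{04})-2s^3(h_{12}+h_{03})+s^4h_{02},\\
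H_3&=h_{34}-2sh_{24}+s^2(3h_{23}+h_{14})-2s^3h_{13}+s^4h_{12}.
\end{aligned}
$$
The map $\Theta\mapsto(H_1,H_2,H_3)\in V_8^3$ is onto. To see this, take one $h_{ij}$ to be a monomial and the others zero. Each line below produces the listed monomials, modulo those produced in earlier lines.

1. $h_{01}$ gives $s^4,\dots,s^8$ in $H_1$; $h_{04}$ gives $s^2,\dots,s^6$ in $H_2$; and $h_{34}$ gives $1,\dots,s^4$ in $H_3$.
2. $h_{24}=1,s$ and $h_{02}=s^3,s^4$ give $1,s,s^7,s^8$ in $H_2$.
3. $h_{03}=1,s$ gives $s^2,s^3$ in $H_1$, and $h_{14}=s^3,s^4$ gives $s^5,s^6$ in $H_3$.
4. $h_{23}=1,s$ gives $1,s$ in $H_1$, and $h_{12}=s^3,s^4$ gives $s^7,s^8$ in $H_3$.

The kernel therefore has dimension $50-27=23$. ∎

## 4. The geometry and its connection: proof of (a) and (b)

The Wünschmann conditions say that the linearised equation is the fourth symmetric power of a second order equation. We check this first. Define $p$ and $q$ by
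$$F_4=10p,\qquad F_3=20q+10\dot p-35p^2.\tag{10}$$
Define operators by $L_0=1$, $L_1=\mathcal D$ and
$$L_{i+1}=(\mathcal D-ip)L_i-i(5-i)qL_{i-1}.$$

**Lemma 2.** *If $W_1=W_2=W_3=0$, then $L_5=\mathcal D^5-\sum_{i=0}^4F_i\mathcal D^i$.*

*Proof.* This is a substitution. Write $p_j=\mathcal D^jp$ and $q_j=\mathcal D^jq$. The recurrence gives
$$
\begin{aligned}
L_2={}&\mathcal D^2-p\mathcal D-4q,\\
L_3={}&\mathcal D^3-3p\mathcal D^2+(2p^2-p_1-10q)\mathcal D+8pq-4q_1,\\
L_4={}&\mathcal D^4-6p\mathcal D^3+(11p^2-4p_1-16q)\mathcal D^2+(7pp_1-p_2-6p^3+44pq-14q_1)\mathcal D\\
&+8p_1q+20pq_1-4q_2-24p^2q+24q^2 .
\end{aligned}
$$
One more step gives $L_5=\mathcal D^5-F_4\mathcal D^4-F_3\mathcal D^3-\Phi_2\mathcal D^2-\Phi_1\mathcal D-\Phi_0$, where
$$
\begin{aligned}
\Phi_2&=30q_1-120pq+5p_2-45pp_1+50p^3,\\
\Phi_1&=18q_2-120pq_1-56p_1q+208p^2q-64q^2+p_3-11pp_2-7p_1^2+46p^2p_1-24p^4,\\
\Phi_0&=4q_3-36pq_2-28p_1q_1+104p^2q_1-64qq_1-8p_2q+80pp_1q-96p^3q+128pq^2 .
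\end{aligned}
$$
Put $m=p_1-2p^2$ and $n=4q-3p^2$, so that $F_3=10m+5n$. The three conditions become
$$
\begin{aligned}
F_2&=\tfrac32\dot F_3-6pF_3-10p_2+120pp_1-160p^3,\\
10F_1&=8\dot F_2-16pF_2-3\ddot F_3+12p\dot F_3+80m^2+100mn-40n^2,\\
15F_0&=(5\dot F_1-10pF_1-\ddot F_2+4p\dot F_2)+(12m-5n)F_2+\tfrac72(n-2m)(\dot F_3-20pn).
\end{aligned}
$$
Inserting (10) in the first gives $F_2=\Phi_2$. The second then gives $F_1=\Phi_1$. The three summands in the third then have the following coefficients.

| $q_3$ | $pq_2$ | $p_1q_1$ | $p^2q_1$ | $qq_1$ | $p_2q$ | $pp_1q$ | $p^3q$ | $pq^2$ | $p_1p_2$ | $p^2p_2$ | $pp_1^2$ | $p^3p_1$ | $p^5$ |
|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|
| 60 | −540 | −640 | 1760 | −640 | −160 | 2160 | −2080 | 640 | 10 | 10 | 50 | −340 | 240 |
| 0 | 0 | 360 | −270 | −600 | −100 | −540 | 80 | 2400 | 60 | −45 | −540 | 1005 | −450 |
| 0 | 0 | −140 | 70 | 280 | 140 | −420 | 560 | −1120 | −70 | 35 | 490 | −665 | 210 |

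The rows add up to $15\Phi_0$. ∎

In the rest of this section and in the next, $d$ is the exterior derivative on $M$, with $x$ as a parameter. It commutes with $\mathcal D$. With this convention $dy_i$ is the contact form $\omega^i$.

**Step 1: the $G$-structure.** Put $e_i=L_i\,dy$ and $e=\sum_{i=0}^4e_is^i/i!$. Since $e_i\equiv dy_i$ modulo $dy_0,\dots,dy_{i-1}$, the quartic $e$ is a coframe on $M$ for each $x$.

Applying $d$ to $\mathcal D^5y=F$ and using Lemma 2 gives $L_5\,dy=0$. The recurrence for the $L_i$ now says exactly that
$$\dot e=(1+ps-qs^2)\,e'+4qs\,e.\tag{11}$$
The right side is of the form (2), with $\xi=1+ps-qs^2$ and $l=-2p$. So as $x$ varies, $e$ stays in one $G$-orbit of coframes. These orbits form the $G$-structure $P$.

**Step 2: the connection.** Let $\theta=e|_{x=x_0}$. By Step 1 and (1), for $x$ near $x_0$ we have
$$dy=e(0)=h\,\theta(\zeta)$$
for smooth functions $h\neq0$ and $\zeta$ on $I\times M$. Here $\dot\zeta\ne0$, because $dy\wedge dy_1\neq0$. Now
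$$0=d(dy)=dh\wedge\theta(\zeta)+h\,d\zeta\wedge\theta'(\zeta)+h\,(d\theta)(\zeta).$$
So at each point of $M$, the polynomial $d\theta\wedge\theta\wedge\theta'$ vanishes at $s=\zeta$. As $x$ varies, $\zeta$ takes infinitely many values. Hence
$$d\theta\wedge\theta\wedge\theta'=0\qquad\text{for all }s.\tag{12}$$

Lemma 1, applied to $\Theta=d\theta$, gives a smooth connection on $P$ with torsion $T_k$. By (7), the torsion has this form in every coframe of $P$. By Lemma 1, no other connection on $P$ has torsion of this form. This proves (b).

**Step 3: contact invariance.** A contact transformation maps solutions to solutions and rescales $\omega^0$. The induced map of solution spaces therefore preserves the arcs $x\mapsto[dy]=[\theta(\zeta)]$ in the projectivised cotangent spaces.

Such an arc determines the $G$-orbit of $\theta$. Indeed, suppose two coframes at a point satisfy $\theta(s)=h(s)\tilde\theta(\phi(s))$ on an interval. Then $h,h\phi,\dots,h\phi^4$ is a basis of $V_4$. So $\phi$ is a nonconstant rational function, say $\phi_1/\phi_2$ in lowest terms. Moreover $h=\mu\phi_2^4$ and $h\phi^4=\mu\phi_1^4$ for some polynomial $\mu$. Both have degree at most 4, so $\phi_1,\phi_2\in V_1$ and $\mu$ is constant. This is (1).

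Thus $P$ is contact invariant. By uniqueness, so is the connection.

**Step 4: proof of (a).** The forms $g$ and $\Upsilon$ are the classical quadratic and cubic invariants of a quartic. So $G$ multiplies them by $c^2$ and $c^3$, with $c\ne0$. The signature of $g$ is $(3,2)$. The trace of $\Upsilon$ is an invariant linear form on $V_4$, and hence is zero.

It is enough to check Cartan's identity where $\theta^1=\theta^3=0$, since the $G$-translates of these quartics contain an open set. There it reads
$$12\,\theta^0\theta^4(\theta^2)^2+\big(\theta^0\theta^4-3(\theta^2)^2\big)^2=\big(\theta^0\theta^4+3(\theta^2)^2\big)^2,$$
which is true.

Rescaling $\theta$ by $e^\varphi$ adds $d\varphi$ to $\lambda$. So $[g,\Upsilon,-2\lambda]$ is an irreducible GL(2,ℝ) geometry. By (2), our connection $\nabla$ satisfies $\nabla g=2\lambda\otimes g$ and $\nabla\Upsilon=3\lambda\otimes\Upsilon$, as required.

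Now consider the 3-form
$$\Psi=k(\theta_{124}-\theta_{034})+k'(\theta_{024}-2\theta_{123})+k''(2\theta_{023}-3\theta_{014}).$$
By (5) and (8), its contraction with the $i$-th vector of the frame dual to $\theta_0,\dots,\theta_4$ is $(-1)^iT^{(4-i)}$. Since $48g=\sum(-1)^i\theta_i\theta_{4-i}$, this says
$$48\,g(X,T(Y,Z))=\Psi(X,Y,Z).$$
So the torsion is totally skew. It depends linearly and equivariantly on $k\in V_2$, so it lies in the three-dimensional summand.

Skewness gives $\nabla^W=\nabla-\frac12T$. Since $T(X,X)=0$, equation (4) follows.

Finally, any two characteristic connections have the same $\lambda$, and both differ from $\nabla^W$ by skew tensors. Their difference in the direction of a vector $f\in V_4$ is therefore some $\xi\in V_2$ with $\xi f'=2\xi'f$. If $f$ has four distinct roots, then $\xi$ vanishes at all four, so $\xi=0$. Such $f$ span $V_4$, so the two connections agree. This proves (a). ∎

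## 5. The torsion coefficients: proof of (c)

Write the function $k$ in the coframe $e$ as
$$k_e=\tfrac15\big(f_0+f_1s+\tfrac12f_2s^2\big).$$
We have $e_0=dy$, $e_1=dy_1$ and $e_2=dy_2-p\,dy_1-4q\,dy$. Therefore
$$de_1=0,\qquad de_2=e_1\wedge dp+4e_0\wedge dq.$$
Formula (9) at $s=0$ gives $k_e(0)=2\,\partial p/\partial y_4$. That is, $f_0=F_{44}$.

By (11) and (7),
$$\dot k_e=(1+ps-qs^2)k_e'+(2qs-3p)k_e.$$
The coefficients of $1$ and $s$ give $f_1=\dot f_0+3pf_0$ and $f_2=\dot f_1+2pf_1-2qf_0$. By (10), these say
$$10f_1=N_1,\qquad 200f_2=200\ddot F_{44}+100F_4\dot F_{44}+(80\dot F_4-20F_3+5F_4^2)F_{44}.$$

To reach the form used in [GN], we eliminate $\ddot F_{44}$. The rule $[\partial_{y_i},\mathcal D]=\partial_{y_{i-1}}+F_i\partial_{y_4}$ gives
$$
\begin{aligned}
\partial_{y_4}W_1={}&50\ddot F_{44}+25\dot F_{34}+40F_4\dot F_{44}+100F_{24}-75F_{33}-55F_4F_{34}\\
&+(80F_3-10\dot F_4+14F_4^2)F_{44}.
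\end{aligned}
$$
Hence $200f_2=4\,\partial_{y_4}W_1-N_2=-N_2$.

For $uw\neq0$, put $\ell=w-\dfrac{v}{4u}s$ and
$$\theta=-\frac{4u}{w^3}\,\ell^4\,e(-s/\ell).$$
Then $\theta^0=-4uw\,\omega^0$ and $\theta^1=v\omega^0+u\omega^1$. The parameters $u,v,w$ run over the subgroup of $G$ that fixes the line $[\theta^0]$, while $x$ moves this line, with $\dot\zeta\ne0$. So we have local coordinates on $P$. By (7),
$$24k=\frac6u\,\ell^2k_e(-s/\ell)=\frac{6}{5u}\Big(F_{44}\,\ell^2-\frac{N_1}{10}\,s\ell-\frac{N_2}{400}\,s^2\Big).$$
Comparing this with $t_3-\frac23t_2s+\frac13t_1s^2$ gives (c). ∎

## 6. The curvature: proof of (d)

We now work on $P$. By (7), $\kappa$ is the covariant derivative of $k$. So it is semibasic, as are $\rho$ and $\Omega$. By Clebsch–Gordan and (3), there are unique expansions
$$
\begin{aligned}
\rho&=(E,\sigma)_6+(B,\sigma)_5+(C,\sigma)_4+(C_1,\pi)_2+(U,\pi)_1+S\pi,\\
\Omega&=(B_1,\sigma)_6+(U_1,\pi)_2,\\
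\kappa&=(B_2,\theta)_4+(C_2,\theta)_3+(U_2,\theta)_2 .
\end{aligned}
$$
Here the letters $E,B,C,U,S$, with or without subscripts, take values in $V_8,V_6,V_4,V_2,V_0$ respectively.

Differentiate (5) and restrict to the horizontal spaces $\gamma=\lambda=0$, on which $d\theta_i=T^{(i)}$. This gives the Bianchi identity
$$\rho\wedge\theta_1-(2\rho'+\Omega)\wedge\theta_0=\kappa\wedge(\theta_{12}-\theta_{03})+\kappa'\wedge\theta_{02}-3\kappa''\wedge\theta_{01}+Q,\tag{13}$$
where $Q$ comes from differentiating the $\theta_i$ in $T_k$.

We need only *leading terms*, meaning the monomials $\theta_{i\dots j}$ with the largest index sum. Dots will stand for the others. By (8),
$$
\begin{aligned}
Q&=k\,(T'\wedge\theta_2-\theta_1\wedge T''-T\wedge\theta_3+\theta_0\wedge T''')+\cdots\\
&=k^2(\theta_{024}-0-\theta_{123}-\theta_{024})+\cdots=-k^2\theta_{123}+\cdots .
\end{aligned}
$$

Identity (13) is $SL_2$-equivariant, so it holds separately in each isotypic component of $V_4\otimes\Lambda^3V_4^*\cong V_4\otimes(V_2\oplus V_6)$. This module contains no $V_0$. Since $Q$ is quadratic in $k$ and $S^2V_2=V_4\oplus V_0$, the term $Q$ is of type $V_4$.

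The $V_8$ part of $\rho$ is $140E\,\theta_{34}+\cdots$. The coefficient of $\theta_{134}$ in (13) therefore gives $E=0$. For the other types, (3) gives these leading terms.

| type | $\rho$ | $2\rho'+\Omega$ | $\kappa$ |
|---|---|---|---|
| $V_6$ | $30B\,\theta_{24}$ | $(60B+5B_1)\theta_{34}$ | $15B_2\,\theta_4$ |
| $V_4$ | $(3C+6C_1)\theta_{14}+(2C-6C_1)\theta_{23}$ | $10C\,\theta_{24}$ | $4C_2\,\theta_3$ |
| $V_2$ | $4U\theta_{04}-2U\theta_{13}$ | $(4U+U_1)(\theta_{14}-\theta_{23})$ | $U_2\,\theta_2$ |

Comparing two coefficients of (13) in each type gives
$$
\begin{array}{llll}
\theta_{124}: & 30B=15B_2, &\qquad\theta_{034}: & 60B+5B_1=15B_2,\\
\theta_{123}: & 2C-6C_1=4C_2-k^2, &\qquad\theta_{024}: & -10C=4C_2,\\
\theta_{023}: & 4U+U_1=2U_2, &\qquad\theta_{014}: & 8U+U_1=3U_2 .
\end{array}
$$
Hence
$$B_1=-6B,\quad B_2=2B,\qquad C_1=2C+\tfrac16k^2,\quad C_2=-\tfrac52C,\qquad U_1=U_2=4U.$$
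In particular, $\kappa$ determines $B$, $C$ and $U$.

It remains to identify $S$. By Schur's lemma, only the term $S\pi$ contributes to the Ricci scalar, and the Ricci tensor of this term is $\frac15Rg$. Writing $S\pi=R_++2R_0s-R_-s^2$, we have
$$R_+=48S(\theta^0\wedge\theta^3-3\theta^1\wedge\theta^2),\qquad R_-=-48S(\theta^1\wedge\theta^4-3\theta^2\wedge\theta^3).$$
Let $X_0,\dots,X_4$ be dual to $\theta^0,\dots,\theta^4$. By (2), this curvature term sends $X_2$ to $3R_+X_1+3R_-X_3$. So
$$\mathrm{Ric}(X_2,X_2)=3R_+(X_1,X_2)+3R_-(X_3,X_2)=-864S.$$
Since $g(X_2,X_2)=3$, we get $R=-1440S$. This proves (d), and completes the proof of the Theorem. ∎

## Appendix. The equations in the notation of [GN]

This appendix only expands (5) and (6) in powers of $s$. Write $\theta^{ij}=\theta^i\wedge\theta^j$.

Equation (5) reads
$$d\theta^i=-i\,\Gamma_-\wedge\theta^{i-1}+\big(4\Gamma_1+(4-2i)\Gamma_0\big)\wedge\theta^i-(4-i)\Gamma_+\wedge\theta^{i+1}+T^i .$$
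Setting $s=0$ in $T_k$ and in (8) gives
$$
\begin{aligned}
T^0&=-\tfrac13t_1\theta^{01}-\tfrac13t_2\theta^{02}-t_3\theta^{03}+2t_3\theta^{12},\\
T^1&=-\tfrac16t_1\theta^{02}-\tfrac14t_3\theta^{04}-\tfrac23t_2\theta^{12},\\
T^2&=-\tfrac19t_1\theta^{03}+\tfrac1{18}t_2\theta^{04}-\tfrac49t_2\theta^{13}-\tfrac13t_3\theta^{14},\\
T^3&=-\tfrac1{12}t_1\theta^{04}-\tfrac23t_2\theta^{23}-\tfrac12t_3\theta^{24},\\
T^4&=-\tfrac13t_1\theta^{14}+\tfrac23t_1\theta^{23}-\tfrac13t_2\theta^{24}-t_3\theta^{34}.
\end{aligned}
$$

For (6), name the coefficients of $U$, $B$ and $C$ by
$$
\begin{aligned}
-768\,U&=a_3-2a_2s+a_1s^2,\\
34560\,B&=b_7-2b_6s+5b_5s^2-20b_4s^3+5b_3s^4-2b_2s^5+b_1s^6,\\
864\,C+\tfrac1{15}(24k)^2&=c_1+4c_2s+6c_3s^2+4c_4s^3+c_5s^4 .
\end{aligned}
$$
Put $\tau=2t_2^2+3t_1t_3$ and $\rho=R_++2R_0s-R_-s^2$. Then
$$d\Gamma_\pm=\pm2\Gamma_0\wedge\Gamma_\pm+R_\pm,\qquad d\Gamma_0=\Gamma_+\wedge\Gamma_-+R_0,$$
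with the following coefficients.

| | $R_+$ | $R_0$ | $R_-$ | $-8\,d\Gamma_1$ |
|---|---|---|---|---|
| $\theta^{01}$ | $\frac{b_2}6+\frac{5c_5}3-\frac{t_1^2}{81}$ | $-\frac{b_1}4$ | $0$ | $b_1$ |
| $\theta^{02}$ | $\frac{5b_3}{12}-\frac{10c_4}3-\frac{2t_1t_2}{81}$ | $-\frac{b_2}6+\frac{5c_5}6-\frac{t_1^2}{162}$ | $\frac{b_1}4$ | $b_2$ |
| $\theta^{03}$ | $b_4-\frac{a_2}4+\frac{10c_3}3-\frac{\tau}{486}-\frac R{30}$ | $-\frac{b_3}{12}+\frac{a_1}8-\frac{t_1t_2}{54}$ | $\frac{b_2}6-\frac{5c_5}3-\frac{t_1^2}{162}$ | $b_3+a_1$ |
| $\theta^{04}$ | $\frac{b_5}{12}-\frac{a_3}8-\frac{5c_2}3+\frac{t_2t_3}{54}$ | $-\frac{5c_3}6-\frac\tau{243}-\frac R{60}$ | $\frac{b_3}{12}-\frac{a_1}8+\frac{5c_4}3-\frac{t_1t_2}{162}$ | $b_4+a_2$ |
| $\theta^{12}$ | $2b_4+\frac{3a_2}4-\frac\tau{54}+\frac R{10}$ | $-\frac{b_3}6-\frac{3a_1}8-\frac{20c_4}3+\frac{t_1t_2}{162}$ | $\frac{b_2}3+\frac{10c_5}3+\frac{5t_1^2}{162}$ | $2b_3-3a_1$ |
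| $\theta^{13}$ | $\frac{2b_5}3+\frac{a_3}4-\frac{t_2t_3}9$ | $\frac{20c_3}3-\frac\tau{243}+\frac R{30}$ | $\frac{2b_3}3+\frac{a_1}4+\frac{t_1t_2}{27}$ | $8b_4-2a_2$ |
| $\theta^{14}$ | $\frac{b_6}6+\frac{5c_1}3+\frac{t_3^2}{18}$ | $\frac{b_5}{12}-\frac{a_3}8-\frac{t_2t_3}{18}$ | $b_4-\frac{a_2}4-\frac{10c_3}3+\frac\tau{486}+\frac R{30}$ | $b_5+a_3$ |
| $\theta^{23}$ | $\frac{b_6}3-\frac{10c_1}3-\frac{5t_3^2}{18}$ | $\frac{b_5}6+\frac{3a_3}8-\frac{20c_2}3+\frac{t_2t_3}{54}$ | $2b_4+\frac{3a_2}4+\frac\tau{54}-\frac R{10}$ | $2b_5-3a_3$ |
| $\theta^{24}$ | $\frac{b_7}4$ | $\frac{b_6}6+\frac{5c_1}6-\frac{t_3^2}{18}$ | $\frac{5b_5}{12}+\frac{10c_2}3+\frac{2t_2t_3}{27}$ | $b_6$ |
| $\theta^{34}$ | $0$ | $\frac{b_7}4$ | $\frac{b_6}6-\frac{5c_1}3+\frac{t_3^2}9$ | $b_7$ |

Finally, write $24\kappa=Dt_3-\frac23s\,Dt_2+\frac13s^2Dt_1$. Then
$$
\begin{aligned}
dt_1&=2t_2\Gamma_--2t_1\Gamma_0-4t_1\Gamma_1+Dt_1,\\
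dt_2&=3t_3\Gamma_-+t_1\Gamma_+-4t_2\Gamma_1+Dt_2,\\
dt_3&=2t_3\Gamma_0+\tfrac23t_2\Gamma_+-4t_3\Gamma_1+Dt_3,
\end{aligned}
$$
with the following coefficients.

| | $Dt_1$ | $Dt_2$ | $Dt_3$ |
|---|---|---|---|
| $\theta^0$ | $\frac{3b_1}2$ | $\frac{b_2}2-10c_5+\frac{2t_1^2}{27}$ | $\frac{b_3}6-\frac{3a_1}2+\frac{20c_4}3+\frac{4t_1t_2}{81}$ |
| $\theta^1$ | $2b_2+20c_5-\frac{4t_1^2}{27}$ | $2b_3+\frac{9a_1}2+20c_4+\frac{4t_1t_2}{27}$ | $2b_4-3a_2-20c_3+\frac{4\tau}{81}$ |
| $\theta^2$ | $3b_3-\frac{9a_1}2-60c_4-\frac{4t_1t_2}9$ | $9b_4+9a_2$ | $b_5-\frac{3a_3}2+20c_2+\frac{4t_2t_3}9$ |
| $\theta^3$ | $6b_4-9a_2+60c_3-\frac{4\tau}{27}$ | $2b_5+\frac{9a_3}2-20c_2-\frac{4t_2t_3}9$ | $\frac{2b_6}3-\frac{20c_1}3+\frac{4t_3^2}9$ |
| $\theta^4$ | $\frac{b_5}2-\frac{9a_3}2-20c_2-\frac{4t_2t_3}9$ | $\frac{b_6}2+10c_1-\frac{2t_3^2}3$ | $\frac{b_7}2$ |

Our statement agrees with the arXiv version of [GN], apart from three misprints there.

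1. The term $\frac1{12}t_1\theta^0\wedge\theta^4$ in $d\theta^3$ is printed with a plus sign. With that sign the torsion would not be skew.
2. The formula for $d\Gamma_-$ ends with a stray line containing the undefined symbols $t_{14},t_{23},\dots$. That line should be deleted.
3. The constant in (4) is printed as $-\frac12$. The index form of the same condition in [GN] gives $-\frac32$, which is the only value compatible with rescaling.
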